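\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[subsection]
\numberwithin{equation}{section}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{exa}[Th]{Example}

\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Irr}{\operatorname{Irr}}

\begin{document}

\title{A short proof that the defect in cyclotomic Hecke algebras is a block invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 20C20, 05E10}

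\begin{abstract}
The defect of a simple module of a cyclotomic Hecke algebra is the order of vanishing of its Schur
element at the number to which the parameter $y$ is specialised. By computing it combinatorially,
Chlouveraki and Jacon showed that it is constant on blocks for the groups $G(l,p,n)$ (with $p$ odd
if $n=2$), and they conjectured the same for all complex reflection groups. We give a short proof of
their theorem in which no Schur element and no block is ever determined. For suitable $N$, the
substitution $y\mapsto y^N$ in the entries of the seminormal matrices preserves the Hecke algebra.
This produces a central element which, after specialisation, acts by $N^d$ on the modules of defect
$d$. As complements, we recover the equality between the defect and the weight of Fayers, and we
prove the conjecture for every cyclotomic Hecke algebra that has a symmetrising trace.
\end{abstract}

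\maketitle

\section{Introduction}

A cyclotomic Hecke algebra deforms the group algebra of a complex reflection group $W$ by means of
one parameter $y$. As long as $y$ is an indeterminate, the algebra is split semisimple, and its
symmetrising trace attaches a Schur element $s_V(y)$ to each simple module $V$. Sending $y$ to a
non-zero complex number $\eta$ distributes these modules into blocks. The multiplicity of $\eta$ as
a root of $s_V(y)$ is called the defect of $V$, by analogy with the modular representation theory of
finite groups.

Characters in the same block of a finite group may have different defects. Geck \cite{G} discovered
that this does not happen for Iwahori--Hecke algebras of Weyl groups with equal parameters, and the
question for unequal parameters was raised in \cite[Remark 3.3.16]{GJ}. The main theorem of
Chlouveraki and Jacon \cite[Theorems 3.4.1 and 4.3.1]{CJ2} states that the defect is constant on the
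blocks of every cyclotomic Hecke algebra of $G(l,p,n)$, where $n\neq 2$ or $p$ is odd. They checked
the same property by computer for a list of algebras of exceptional type, and conjectured it for
all $W$.

Their proof determines the defect explicitly. It starts from the hook formula \cite{CJ1} for the
Schur elements of $G(l,1,n)$, which had been calculated in \cite{GIM,Mat}, and reduces to special
parameters through the Morita equivalence of Dipper and Mathas \cite{DiMa}. The vanishing factors are
then counted on an abacus, and the count is matched with the description given in \cite{JL} of the
weight of Fayers \cite{F}, a known block invariant. The passage to $G(l,p,n)$ relies on Clifford
theory and on Wada's classification of the blocks \cite{W}. The hook lengths involved have been
studied further in \cite{CGJ}.

The proof given here uses none of these results. Let $\eta$ be a root of unity and let $N\geq 2$
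satisfy $\eta^N=\eta$. If $V$ has defect $d$, then
\[
\frac{s_V(y^N)}{s_V(y)}\bigg|_{y=\eta}=N^{d}.
\]
So it suffices to find one element of the Hecke algebra, localised at $\eta$, which acts on every $V$
by $s_V(y^N)/s_V(y)$. In Section 2 we write down such an element whenever the algebra, viewed as an
algebra of matrices, is stable under the substitution $y\mapsto y^N$. In Section 3 we check this
stability on the generators for $G(l,1,n)$. In Section 4 we observe that the element obtained already
lies in the subalgebra attached to $G(l,p,n)$, which completes the proof. All that we need to know
about these algebras is their basis, their trace, their semisimplicity criterion and their seminormal
representations.

The earlier work closest to this argument concerns gradings. The blocks of specialised Ariki--Koike
algebras are graded, by Brundan and Kleshchev \cite{BK}. Hu and Mathas showed that they carry a
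homogeneous trace whose degree is $-2$ times the weight \cite{HM1}, and gradings are related to
seminormal forms in \cite{HM2,EM}. Our substitution plays the part of the automorphism that rescales
a graded algebra, but it is available without constructing a grading. Its effect on the generators
is a correction by an invertible quotient of two rational functions, a device which goes back to
Lusztig \cite{Lu}.

The last two sections are complements, on which the proof does not depend. In Section 5 we recover
the equality of defect and weight \cite[Theorem 3.7.1]{CJ2}. There we do use the hook formula,
together with a special case of an identity of Nakajima and Yoshioka \cite{NY}, which we reprove.
Finally, in Section 6, we replace the seminormal matrices with the Galois action on the profinite
braid group. The criterion of Section 2 then proves the conjecture of Chlouveraki and Jacon, given
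the symmetrising trace that its statement presupposes.

\section{Defect in symmetric algebras}

In this section, we fix the terminology and give a criterion for the defect to be constant on blocks.

\subsection{Schur elements and blocks}\label{sec-sym}
Let $\cO$ be a discrete valuation ring, with uniformiser $\pi$, valuation $\nu$ and field of
fractions $L$. Let $A$ be an $\cO$-algebra, free of finite rank, such that $LA:=L\otimes_\cO A$ is
split semisimple. Let $\tau:A\to\cO$ be a \emph{symmetrising trace}. This means that $\tau$ is
linear, that $\tau(ab)=\tau(ba)$, and that any $\cO$-basis $\mathcal B$ of $A$ has a dual basis
$(b^\vee)_{b\in\mathcal B}$ in $A$ for the form $(a,b)\mapsto\tau(ab)$.

For each $V\in\Irr(LA)$, choose a matrix representation $\rho_V$ affording $V$, with character
$\chi_V$. The \emph{Schur elements} $s_V\in L^\times$ are defined by
\begin{equation}\label{tau}
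\tau=\sum_{V\in\Irr(LA)}\frac{1}{s_V}\,\chi_V ,
\end{equation}
and the \emph{defect} of $V$ is $\nu(s_V)$. The primitive central idempotent of $U\in\Irr(LA)$ is
$e_U=\sum_b\tau(e_Ub)\,b^\vee=s_U^{-1}\sum_b\chi_U(b)\,b^\vee$, whence
\begin{equation}\label{orth}
\sum_{b\in\mathcal B}\chi_U(b)\,\rho_V(b^\vee)=\delta_{U,V}\,s_V\,\mathrm{Id}.
\end{equation}

Two simple $LA$-modules are \emph{linked} if they contain $A$-stable lattices whose reductions modulo
$\pi$ share a composition factor. The \emph{blocks} are the classes of the equivalence relation
generated by linkage. Suppose that $z\in A$ acts on each $V\in\Irr(LA)$ by a scalar $\omega_V$. Then
$\omega_V\in\cO$, because $z$ preserves a lattice, and $z$ acts by the residue of $\omega_V$ on every
composition factor of the reduction of that lattice. Therefore,
\begin{equation}\label{central}
V,V' \text{ are in the same block}\quad\Longrightarrow\quad \omega_V\equiv\omega_{V'} \pmod{\pi}.
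\end{equation}

\begin{Rem}\label{ext}
Any other symmetrising trace has the form $a\mapsto\tau(ca)$ for a central unit $c$ of $A$, so the
defect does not depend on $\tau$. Defects and blocks are also unchanged if we extend $\cO$ to a
discrete valuation ring in which $\pi$ is still a uniformiser, since the existence of a common
composition factor is insensitive to field extensions. In \cite{CJ2}, the ring $\cO$ is
$K[y]_{(\Phi)}$, where $K$ is a number field and $\Phi$ is the minimal polynomial of $\eta$ over $K$.
The $\Phi$-defects and the blocks considered there can thus be computed over $\C[y]_{(y-\eta)}$.
\end{Rem}

\subsection{A central element that detects the defect}

\begin{Def}
A \emph{dilation} is a field endomorphism $f$ of $L$ such that $f(x)-x\in\pi\cO$ for all $x\in\cO$,
and such that the residue $N$ of $f(\pi)/\pi$ is neither zero nor a root of unity. We call $N$ the
\emph{ratio} of $f$.
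\end{Def}

Writing $s\in L^\times$ as the product of $\pi^{\nu(s)}$ and a unit, we see that
\begin{equation}\label{ratio}
f(s)/s \text{ belongs to } \cO \text{ and has residue } N^{\nu(s)}.
\end{equation}

\begin{exa}\label{subst}
Let $\cO=\C[y]_{(y-\eta)}$, where $\eta\in\C^\times$ satisfies $\eta^N=\eta$ for some integer
$N\geq2$. The substitution $y\mapsto y^N$ preserves the value at $\eta$ of each element of $\cO$, and
$(y^N-\eta)/(y-\eta)$ takes the value $N\eta^{N-1}=N$ at $\eta$. So this substitution is a dilation
of ratio $N$.
\end{exa}

We let $f$ act on matrices entry by entry.

\begin{Prop}\label{key}
Let $f$ be a dilation. Assume that there exist a map $F:A\to A$ and invertible matrices $P_V$ over $L$
such that
\begin{equation}\label{lift}
\rho_V(F(a))=P_V\,f(\rho_V(a))\,P_V^{-1}\qquad\text{for all } a\in A \text{ and } V\in\Irr(LA).
\end{equation}
Then the element
\[
z:=\sum_{b\in\mathcal B}\tau(F(b))\,F(b^\vee)\ \in A
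\]
acts on each $V$ by the scalar $f(s_V)/s_V$, and the defect is constant on blocks.
\end{Prop}

\begin{proof}
By \eqref{tau} and \eqref{lift}, we have $\tau(F(b))=\sum_U f(\chi_U(b))/s_U$. Hence, by \eqref{orth},
\[
P_V^{-1}\rho_V(z)P_V=\sum_U\frac{1}{s_U}\,f\Big(\sum_{b\in\mathcal B}\chi_U(b)\,\rho_V(b^\vee)\Big)
=\frac{f(s_V)}{s_V}\,\mathrm{Id}.
\]
If $V$ and $V'$ are in the same block, then \eqref{central} and \eqref{ratio} give
$N^{\nu(s_V)}=N^{\nu(s_{V'})}$, and so $\nu(s_V)=\nu(s_{V'})$.
\end{proof}

Until Section \ref{sec-all}, all the $P_V$ will be identity matrices.

\section{Defect in cyclotomic Ariki--Koike algebras}\label{sec-AK}

In this section and the next two, we fix $l,n\in\Z_{>0}$, a primitive $l$-th root of unity $\zeta$ and
$\eta\in\C^\times$, and we take $\cO=\C[y]_{(y-\eta)}$. For an element $x$ of any ring, we write
$[m]_x:=1+x+\cdots+x^{m-1}$.

\subsection{Cyclotomic Ariki--Koike algebras}\label{sec-facts}
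Let $r,r_0,\ldots,r_{l-1}\in\Z$, and set $q:=y^r$ and $Q_a:=\zeta^ay^{r_a}$. The corresponding
cyclotomic Hecke algebra of $G(l,1,n)$ is the $\cO$-algebra $\cH$ generated by $T_0,\ldots,T_{n-1}$,
subject to
\begin{gather*}
(T_0-Q_0)\cdots(T_0-Q_{l-1})=0,\qquad (T_i-q)(T_i+1)=0\quad(i\geq1),\\
T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\geq 1),\qquad
T_iT_j=T_jT_i\quad(|i-j|>1).
\end{gather*}
Its Jucys--Murphy elements $X_1:=T_0$ and $X_{i+1}:=q^{-1}T_iX_iT_i$ are invertible in $\cH$. We will
use three classical facts.

\smallskip\noindent
(A) \emph{Basis and trace} \cite{ArKo,BreMa,MaMa}. The elements $X_1^{a_1}\cdots X_n^{a_n}T_w$, with
$0\leq a_i<l$ and $w\in\mathfrak S_n$, form an $\cO$-basis $\mathcal B$ of $\cH$. The coefficient of
$1$ in this basis is a symmetrising trace $\tau$.

\smallskip\noindent
(B) \emph{Semisimplicity} \cite{Ar1}. Over a field, the algebra with the above presentation is
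semisimple if and only if $[i]_q\neq0$ for $1\leq i\leq n$ and $q^hQ_a\neq Q_b$ for $a\neq b$ and
$|h|<n$. In particular, $\C(y)\cH$ is semisimple, and so is $\cH/(y-\eta)\cH$ if $\eta$ is not a root
of unity.

\smallskip\noindent
(C) \emph{Seminormal representations} \cite[\S3]{ArKo}. The algebra $\C(y)\cH$ is split, and its
simple modules $V^\ulambda$ are indexed by the $l$-partitions
$\ulambda=(\lambda^0,\ldots,\lambda^{l-1})$ of $n$. The module $V^\ulambda$ has a basis $(v_\ft)$
indexed by the standard tableaux of shape $\ulambda$. Set $c_\ft(i):=Q_aq^{\beta-\alpha}$ if $i$ lies
in row $\alpha$ and column $\beta$ of the component $a$ of $\ft$. Then
\begin{equation}\label{semi}
X_i\,v_\ft=c_\ft(i)\,v_\ft\quad(1\leq i\leq n),\qquad
(T_i+1)\,v_\ft=\frac{qx-1}{x-1}\,(v_\ft+v_{\ft'})\quad(1\leq i<n).
\end{equation}
Here $x:=c_\ft(i+1)/c_\ft(i)$, the tableau $\ft'$ is obtained from $\ft$ by exchanging $i$ and $i+1$,
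and $v_{\ft'}:=0$ if $\ft'$ is not standard.

\smallskip
Fact (C) is usually stated for indeterminate parameters. It passes to ours by (B) and Tits's
deformation theorem \cite[Theorem 7.4.6]{GP}, because the matrices specialise. Indeed, we only have
$x=1$ when $r=0$ and $i,i+1$ lie in the same component. The generic coefficient is then
$(q^{h+1}-1)/(q^h-1)$ for some $h\neq0$, and the fraction in \eqref{semi} stands for its value
$(h+1)/h$ at $q=1$.

\subsection{The substitution $y\mapsto y^N$}\label{sec-F}
Assume that $\eta$ is a root of unity. Choose $N\geq2$ such that $\eta^N=\eta$ and $\zeta^N=\zeta$,
and let $f$ be the dilation $y\mapsto y^N$ of Example \ref{subst}. Using the bases $(v_\ft)$, we
identify $\C(y)\cH$ with a product of matrix algebras over $\C(y)$. Let $F$ be the ring endomorphism
of this product that applies $f$ to every entry.

\begin{lemma}\label{stable}
We have $F(\cH)\subseteq\cH$. More precisely, $F(T_0)=T_0^N$ and, for $i\geq1$, the element $F(T_i)$
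belongs to the $\cO$-subalgebra generated by $T_i$ and $J_i:=X_{i+1}X_i^{-1}$.
\end{lemma}

\begin{proof}
Since $f(\cO)\subseteq\cO$, it is enough to prove the second assertion. Let $x$ be an element of the
group $\Gamma:=\{\zeta^ay^m\mid a,m\in\Z\}$, which contains $q$ and all the $c_\ft(i)$. Then $f(x)=x^N$.
Moreover, $x(\eta)^N=x(\eta)$, so the value of $[N]_x$ at $\eta$ is $N$ if $x(\eta)=1$, and $1$
otherwise. Thus $[N]_x\in\cO^\times$.

The matrices $T_0$ and $J_i$ are diagonal, with diagonal entries in $\Gamma$. Hence $F(T_0)=T_0^N$,
and the eigenvalues of $[N]_{J_i}$ are units of $\cO$. By the Cayley--Hamilton theorem, $[N]_{J_i}$ is
invertible in $\cO[J_i]$.

If $r=0$, then $T_i$ has rational entries and $F(T_i)=T_i$. If $r\neq0$, then the coefficient in
\eqref{semi} satisfies
\[
f\Big(\frac{qx-1}{x-1}\Big)=\frac{(qx)^N-1}{x^N-1}=\frac{qx-1}{x-1}\cdot\frac{[N]_{qx}}{[N]_x}.
\]
Since $J_iv_\ft=xv_\ft$, this says that $F(T_i)+1=(T_i+1)\,[N]_{qJ_i}\,[N]_{J_i}^{-1}$.
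\end{proof}

\begin{Th}\label{main-AK}
Let $\eta\in\C^\times$. If $V^\ulambda$ and $V^\umu$ lie in one block of $\cH$, then their defects
are equal.
\end{Th}

\begin{proof}
If $\eta$ is a root of unity, then Proposition \ref{key} applies, by Lemma \ref{stable}. Otherwise,
the specialised algebra is semisimple by (B), which means that all defects are zero
\cite[Theorem 7.4.7]{GP}.
\end{proof}

\begin{exa}
Take $l=1$, $n=2$, $q=y$, $\eta=-1$ and $N=3$. Then $T_1=\mathrm{diag}(y,-1)$ and $F(T_1)=T_1^3$. The
basis $(1,T_1)$ has dual basis $(1,y^{-1}T_1)$, and $\tau(T_1^3)=y(y-1)$. So
\[
z=1+y^{-2}(y-1)\,T_1^3=\mathrm{diag}(1-y+y^2,\ 1-y^{-1}+y^{-2}).
\]
Both entries take the value $3$ at $y=-1$, in agreement with the fact that the Schur elements $1+y$
and $1+y^{-1}$ have a simple zero there.
\end{exa}

\section{Defect in cyclotomic Hecke algebras of $G(l,p,n)$}\label{sec-lpn}

Let $p$ be a divisor of $l$ and set $d:=l/p$. The group $G(l,p,1)=G(d,1,1)$ has already been treated,
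so we assume, as in \cite{CJ2}, that $n>2$, or that $n=2$ and $p$ is odd.

\subsection{A grading on the Ariki--Koike algebra}
Suppose that $r_a$ depends only on $a$ modulo $d$. The first relation of $\cH$ then reads
\[
\prod_{0\leq j<d}\big(T_0^p-\zeta^{pj}y^{pr_j}\big)=0 .
\]
So $\cH=\bigoplus_{j\in\Z/p\Z}\cH_j$ is graded, with $\deg T_0=1$ and $\deg T_i=0$ for $i\geq1$. We
have $\cH_j=\cH_0T_0^j$ and $\deg X_i=1$. The subalgebra $\cH_0$ is the Hecke algebra of $G(l,p,n)$
with parameters $(\zeta^{pj}y^{pr_j})_{0\leq j<d}$ and $q$ (see \cite[\S1]{Ar2}, and also
\cite{RaRa,Ro}).

Now take any cyclotomic Hecke algebra of $G(l,p,n)$. Like all cyclotomic Hecke algebras, it is split
semisimple over $\C(y)$ \cite[Proposition 4.3.3]{C}. By Remark \ref{ext}, we may replace $y$ with
$y^p$ and $\eta$ with one of its $p$-th roots. The algebra is then of the form $\cH_0$.

The basis $\mathcal B$ is homogeneous, so $\tau$ vanishes on $\cH_j$ for $j\neq0$. Therefore $\cH_0$ is
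orthogonal to the other components. It follows that $b^\vee\in\cH_0$ for all
$b\in\mathcal B\cap\cH_0$, and that $\tau$ restricts to a symmetrising trace on $\cH_0$.

\subsection{Blocks and defect}

\begin{Th}\label{main}
Let $\eta\in\C^\times$. If two simple $\C(y)\cH_0$-modules lie in one block of $\cH_0$, then their
defects are equal.
\end{Th}

\begin{proof}
Suppose that $\eta$ is a root of unity. Let $f$ and $F$ be as in \S\ref{sec-F}, and let $z$ be the
central element of $\cH$ given by Proposition \ref{key}. Since $N\equiv1\pmod p$ and $\deg J_i=0$,
Lemma \ref{stable} shows that $F$ preserves degrees. Only the elements $b$ of degree $0$ contribute
to $z$, and so $z\in\cH_0$.

Let $E\in\Irr(\C(y)\cH_0)$, let $\omega_E$ be the scalar by which $z$ acts on $E$, and let
$m_\ulambda$ be the multiplicity of $E$ in the restriction of $V^\ulambda$. Restricting \eqref{tau} to
$\cH_0$ gives
\[
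\frac1{s_E}=\sum_\ulambda\frac{m_\ulambda}{s_{V^\ulambda}} .
\]
Whenever $m_\ulambda\neq0$, the element $z$ acts on $V^\ulambda$ by $\omega_E$, that is,
$f(s_{V^\ulambda})=\omega_E\,s_{V^\ulambda}$. Applying $f$ to the above equality, we obtain
$\omega_E=f(s_E)/s_E$. The result now follows from \eqref{central} and \eqref{ratio}.

Suppose that $\eta$ is not a root of unity. The radical of $\cH_0/(y-\eta)\cH_0$ is stable under
conjugation by $T_0$, so it generates a nilpotent ideal of $\cH/(y-\eta)\cH$. By (B), this radical is
zero, and again all defects are zero.
\end{proof}

Theorems \ref{main-AK} and \ref{main} together are the theorem of Chlouveraki and Jacon.

\section{Defect and weight for Ariki--Koike algebras}\label{sec-weight}

The value of the defect played no role above. In this section, we show how to recover it without
abaci.

\subsection{Generalised hook lengths and contents}
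We identify a partition $\lambda$ with its set of nodes $(i,j)$, and we denote its conjugate by
$\lambda'$. For two partitions $\lambda,\mu$ and an indeterminate $x$, set
\[
h^{\lambda,\mu}_{i,j}:=\lambda_i-i+\mu'_j-j+1,\qquad C_\lambda(x):=\sum_{(i,j)\in\lambda}x^{j-i}.
\]
The next identity is the case $t_1t_2=1$ of the calculation by Nakajima and Yoshioka
\cite[Theorem 2.11]{NY} of the tangent spaces to the Gieseker variety. The link between the weight
and the dimensions of fixed loci in this variety is due to Paegelow \cite{Pa}. We give a direct proof.

\begin{lemma}\label{hooks}
We have
\[
\sum_{(i,j)\in\lambda}x^{h^{\lambda,\mu}_{i,j}}+\sum_{(i,j)\in\mu}x^{-h^{\mu,\lambda}_{i,j}}
=C_\lambda(x)+C_\mu(x^{-1})+(x-1)(1-x^{-1})\,C_\lambda(x)\,C_\mu(x^{-1}).
\]
\end{lemma}

\begin{proof}
For $\lambda=\emptyset$, both sides equal $C_\mu(x^{-1})$, as one sees by reading each row of $\mu$
backwards. Now add a node $(\alpha,\beta)$ to $\lambda$. On the left, only row $\alpha$ of $\lambda$
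and column $\beta$ of $\mu$ are affected. After division by $x^{\beta-\alpha}$, the equality of the
increments of the two sides reads
\[
x^{\mu'_\beta-\beta+1}+(x-1)\sum_{j<\beta}x^{\mu'_j-j}-(1-x^{-1})\sum_{i\leq\mu'_\beta}x^{i-\mu_i}
=1+(x-1)(1-x^{-1})\,C_\mu(x^{-1}).
\]
To check it, sum over the nodes of $\mu$ with $j<\beta$ by columns, and over the others by rows:
\[
(x-1)(1-x^{-1})\,C_\mu(x^{-1})
=(x-1)\sum_{j<\beta}\big(x^{\mu'_j-j}-x^{-j}\big)
+(1-x^{-1})\sum_{i\leq\mu'_\beta}\big(x^{i-\beta+1}-x^{i-\mu_i}\big).
\]
It remains to note that $(x-1)\sum_{j<\beta}x^{-j}=1-x^{1-\beta}$ and that
$(1-x^{-1})\sum_{i\leq\mu'_\beta}x^{i-\beta+1}=x^{\mu'_\beta-\beta+1}-x^{1-\beta}$.
\end{proof}

\subsection{The weight}
Let $u,\xi_0,\ldots,\xi_{l-1}\in\C^\times$ and let $\ulambda$ be an $l$-partition of $n$. The
\emph{residue} of a node $(i,j)\in\lambda^a$ is $\xi_au^{j-i}$. Let $c_\xi$ be the number of nodes of
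$\ulambda$ with residue $\xi$. Following Fayers \cite{F}, the \emph{weight} of $\ulambda$ is
\[
w(\ulambda):=\sum_{0\leq a<l}c_{\xi_a}-\frac12\sum_{\xi\in\C^\times}(c_\xi-c_{u\xi})^2 .
\]
We abbreviate $h^{\lambda^a,\lambda^b}_{i,j}$ to $h^{a,b}_{i,j}$.

\begin{Th}\label{weight}
The weight $w(\ulambda)$ is the number of quadruples $(a,b,i,j)$ such that $(i,j)\in\lambda^a$ and
$u^{h^{a,b}_{i,j}}\xi_a=\xi_b$. If $u=q(\eta)$ and $\xi_a=Q_a(\eta)$ for all $a$, then the defect of
$V^\ulambda$ is $w(\ulambda)$ when $u\neq1$, and $w(\ulambda)-n$ when $u=1$.
\end{Th}

For $u$ of order $e>1$ and $\xi_a=u^{s_a}$, the first assertion is \cite[Theorem 3.7.1]{CJ2}.

\begin{proof}
We work in the group ring of $\C^\times$ over $\Z$, with basis $(\langle\xi\rangle)_{\xi\in\C^\times}$
and involution $\langle\xi\rangle^*:=\langle\xi^{-1}\rangle$. Set
\[
H:=\sum_{a,b}\sum_{(i,j)\in\lambda^a}\big\langle u^{h^{a,b}_{i,j}}\xi_a\xi_b^{-1}\big\rangle,\qquad
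S:=\sum_a\langle\xi_a\rangle,\qquad C:=\sum_\xi c_\xi\langle\xi\rangle,\qquad
D:=(1-\langle u\rangle)\,C.
\]
Apply Lemma \ref{hooks} to $(\lambda^a,\lambda^b)$ with $x=\langle u\rangle$, multiply by
$\langle\xi_a\xi_b^{-1}\rangle$, and sum over $a$ and $b$. We obtain $H+H^*=CS^*+SC^*-DD^*$. Comparing
the coefficients of $\langle1\rangle$ proves the first assertion.

By the main result of \cite{CJ1}, the Schur element of $V^\ulambda$ is, up to a sign and a power of $q$,
\[
\prod_{a}\prod_{(i,j)\in\lambda^a}\Big([h^{a,a}_{i,j}]_q\,
\prod_{b\neq a}\big(q^{h^{a,b}_{i,j}}Q_aQ_b^{-1}-1\big)\Big).
\]
There is one factor for each quadruple, and each factor has at most a simple zero at $\eta$. The
factors that vanish at $\eta$ are those counted in the first assertion, except that the $n$ factors
$[h^{a,a}_{i,j}]_q$ do not vanish when $u=1$.
\end{proof}

\section{Defect in cyclotomic Hecke algebras of arbitrary type}\label{sec-all}

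For a general complex reflection group, the map $F$ of Proposition \ref{key} can be obtained from a
Galois action. Such actions on braid groups and on representations of Hecke algebras have been
studied by Marin \cite{Mar1,Mar2}, following Drinfeld and Ihara.

\subsection{The Galois action on the braid group}
Let $W\subset\mathrm{GL}(\mathcal V)$ be a complex reflection group. The quotient $\mathcal V/W$ is an
affine space, in which the image of the reflecting hyperplanes is a hypersurface $\Delta$ defined over
$\overline\Q$. The braid group $B$ is the fundamental group of the complement of $\Delta$. The
irreducible components of $\Delta$ correspond to the $W$-orbits $\cC$ of hyperplanes, and the
generators of the monodromy around a given component are conjugate in $B$ \cite[Appendix 1]{BMR}. We
denote by $\widehat B$ the profinite completion of $B$. The following lemma is standard.

\begin{lemma}\label{galois}
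Let $m\in\Z_{>0}$ and let $\ell$ be a prime. There exist a continuous automorphism $\sigma$ of
$\widehat B$ and $\kappa\in\widehat\Z^\times$ such that $\kappa\equiv1\pmod m$, the image of $\kappa$
in $\Z_\ell^\times$ has infinite order, and $\sigma(\mathbf s)$ is conjugate to $\mathbf s^\kappa$ for
every generator of the monodromy $\mathbf s$.
\end{lemma}

\begin{proof}
Choose a line $\mathcal D$ over $\overline\Q$ that meets every component of $\Delta$, and meets
$\Delta$ only transversally and at smooth points. Choose a base point on $\mathcal D\setminus\Delta$
with algebraic coordinates. Let $K_0$ be a number field that contains the $m$-th roots of unity, and
over which $\Delta$, $\mathcal D$, the base point and each point of $\mathcal D\cap\Delta$ are defined.

The profinite completions of $\pi_1(\mathcal D\setminus\Delta)$ and of $B$ are the \'etale fundamental
groups of the corresponding varieties over $\overline\Q$. So $\mathrm{Gal}(\overline\Q/K_0)$ acts on
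both, compatibly with the natural map between them \cite[Expos\'es IX, XII and XIII]{SGA}. By the
branch cycle argument \cite[Chapter I, \S2]{MM}, an element $\sigma$ sends a loop around a rational
puncture of the line to a conjugate of its $\kappa$-th power, where $\kappa$ is the value at $\sigma$
of the cyclotomic character. Every $\mathbf s$ is conjugate to the image of such a loop. Finally, the
cyclotomic character of $K_0$ is trivial modulo $m$ and has open image in $\widehat\Z^\times$, so
$\sigma$ can be chosen as required.
\end{proof}

\subsection{Blocks and defect}
Let $K$ be the field of definition of $W$, with ring of integers $\Z_K$. Let $e_\cC$ be the order of
the pointwise stabiliser of a hyperplane in $\cC$. A cyclotomic Hecke algebra $\cH(W)$ is the quotient
of the group algebra of $B$ over $\Z_K[y,y^{-1}]$ by the relations
\begin{equation}\label{hecke}
\prod_{0\leq j<e_\cC}(\mathbf s-u_{\cC,j})=0,
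\end{equation}
where $\mathbf s$ runs over the generators of the monodromy attached to $\cC$, and $u_{\cC,j}$ is the
product of $\exp(2\pi\sqrt{-1}\,j/e_\cC)\in K$ and a power of $y$. The exponents are taken divisible
enough for $K(y)\cH(W)$ to be split semisimple. The algebra $\cH(W)$ is free of rank $|W|$; see
\cite[\S2.3]{CJ2} for the references.

In order to speak of Schur elements, we need a symmetrising trace. Its existence is classical for
finite Coxeter groups. It was conjectured in general in \cite{BMM}, and a proof for all $W$ is given in
the recent preprint \cite{CCPP}. We keep it as a hypothesis.

\begin{Th}\label{all}
Let $\cH(W)$ be a cyclotomic Hecke algebra which has a symmetrising trace over $\Z_K[y,y^{-1}]$, and
let $\eta\in\C^\times$. The defect at $\eta$ is constant on the blocks of the specialisation
$y\mapsto\eta$.
\end{Th}

\begin{proof}
The non-zero roots of the Schur elements are roots of unity \cite[Proposition 4.3.5]{C}, so we may
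assume that $\eta$ is one. By Remark \ref{ext}, we may enlarge $K$ so that $\eta\in K$. Let $m$ be the
number of roots of unity in $K$. Fix a prime $\ell$ that splits completely in $K$, and an embedding
$\Z_K\subset\Z_\ell$. Let $\sigma$ and $\kappa$ be given by Lemma \ref{galois}, and let $N$ be the
image of $\kappa$ in $\Z_\ell^\times$.

Embed $\Z_K[y,y^{-1}]$ into $\Lambda:=\Z_\ell[[t]]$ by $y=\eta(1+t)$. Let $f$ be the continuous
automorphism of $\Lambda$ such that $f(1+t)=(1+t)^N$. Since $\kappa\equiv1\pmod m$, we have
$f(u_{\cC,j})=u_{\cC,j}^\kappa$ in the profinite group $\Lambda^\times$.

The algebra $\Lambda\cH(W)$ is free of finite rank over $\Lambda$, so it is a profinite ring. Hence the
natural map from $B$ to its group of units extends to a continuous morphism $g\mapsto T_g$ on
$\widehat B$. By \eqref{hecke}, we have $\prod_j(T_{\mathbf s}^k-u_{\cC,j}^k)=0$ for all $k\in\Z_{>0}$,
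and therefore, by continuity, for $k=\kappa$. As $T_{\sigma(\mathbf s)}$ is conjugate to
$T_{\mathbf s}^\kappa$, we obtain
\[
\prod_{0\leq j<e_\cC}\big(T_{\sigma(\mathbf s)}-f(u_{\cC,j})\big)=0 .
\]
So there is a ring endomorphism $F$ of $\Lambda\cH(W)$ such that $F(aT_g)=f(a)T_{\sigma(g)}$ for all
$a\in\Lambda$ and $g\in B$. Its image is a $\Lambda$-submodule, hence finitely generated and closed. It
contains $T_g$ for all $g$ in the dense subgroup $\sigma(B)$ of $\widehat B$, so $F$ is surjective.
Consequently, $F$ sends a basis to a basis, and it is bijective.

Let $\cO$ be the localisation of $\Lambda$ at the prime ideal $(t)$, let $L$ be its field of fractions,
and set $A:=\cO\cH(W)$. Since $f(t)\equiv Nt\pmod{t^2}$, the map $f$ extends to an automorphism of $L$
which is a dilation of ratio $N$, and $F$ extends to an $f$-semilinear automorphism of $A$ and of $LA$.
The operation $\rho\mapsto f^{-1}\circ\rho\circ F$ permutes the finite set $\Irr(LA)$. Replacing
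$(f,F,N)$ with $(f^k,F^k,N^k)$ for a suitable $k>0$, we may assume that this permutation is trivial,
which is Condition \eqref{lift}. By Proposition \ref{key}, the defect is constant on the blocks of $A$.
Since $y-\eta=\eta t$ is a uniformiser of $\cO$, we conclude by Remark \ref{ext}.
\end{proof}

\begin{Rem}
Theorem \ref{all} is \cite[Conjecture 2.3.6]{CJ2}. It applies in particular to all finite Coxeter
groups with unequal parameters. Combined with \cite{CCPP}, it also covers the groups $G(l,p,2)$ with
$p$ even and all the exceptional groups.
\end{Rem}

\end{document}
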